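# The section conjecture for finite group actions: the exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál proved the section conjecture for groups of prime order acting on erasable finite complexes. We determine all finite groups for which it holds: they are the groups of prime power order. If the fixed loci of all subgroups are erasable too, they are the solvable groups. For every other group we construct an aspherical counterexample, with good and residually finite fundamental group, whose fundamental exact sequence splits only after completion. It can be a closed manifold or a reducible projective variety. Consequently the theorems of Boggi and Zalesskii on finite subgroups of profinite completions are best possible.

## 1. Introduction

**Notation 1.1.** Throughout, $G$ is a finite group and $\Sigma$ is a non-empty set of primes containing the prime divisors of $|G|$. A *$\Sigma$-group* is a finite group whose order is a product of primes from $\Sigma$. A *$\Sigma$-cover* is a connected Galois cover whose group is a $\Sigma$-group. We write $\Gamma^\Sigma$ for the inverse limit of the quotients of $\Gamma$ which are $\Sigma$-groups.

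For a connected $G$-CW complex $X$, let $\pi_1(X,G)$ be the group of pairs consisting of an element of $G$ and a lift of its action to the universal cover. There are exact sequences
$$1\to\pi_1(X)\to\pi_1(X,G)\to G\to1,\tag{1.1.1}$$
$$1\to\pi_1^\Sigma(X)\to\pi_1^\Sigma(X,G)\to G\to1,\tag{1.1.2}$$
the second being the completion of the first. Let $\operatorname{Sec}(X,G)$ and $\operatorname{Sec}^\Sigma(X,G)$ be their sets of sections, up to conjugation by the group on the left. Taking stabilisers of points of the universal cover above $X^G$ gives a map
$$\iota_X^\Sigma:\pi_0(X^G)\to\operatorname{Sec}^\Sigma(X,G),$$
which factors through $\operatorname{Sec}(X,G)$. The section conjecture for $X$ asserts that $\iota_X^\Sigma$ is bijective.

**Definition 1.2.** Let $p\in\Sigma$. A subcomplex $Y\subseteq X$ is *$(\Sigma,p)$-erasable in $X$* if
$$\varinjlim_{X'}H^k(Y\times_XX',\mathbb F_p)=0\qquad(k>0),$$
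where $X'$ runs through the pointed $\Sigma$-covers of $X$. For $Y=X$ this is equivalent to the notion of erasability in [18] (see Proposition 3.3 there).

A *family* $\mathcal F$ is a non-empty set of subgroups of $G$ closed under conjugation and passage to subgroups. A connected finite $G$-CW complex $X$ is *$(\Sigma,\mathcal F)$-erasable* if $X^H$ is $(\Sigma,p)$-erasable in $X$ for all $H\in\mathcal F$ and $p\in\Sigma$.

The main result of Pál's paper [18, Theorem 2.4] says that $\iota_X^\Sigma$ is bijective when $|G|=p$ and $X$ is finite and $(\Sigma,p)$-erasable. We determine exactly how far the restriction on $G$ can be removed.

**Theorem 1.3.** *For every family $\mathcal F$ the following are equivalent:*

*(i) $\iota_X^\Sigma$ is surjective for every $(\Sigma,\mathcal F)$-erasable $X$;*

*(ii) $\iota_X^\Sigma$ is injective for every $(\Sigma,\mathcal F)$-erasable $X$;*

*(iii) for every $(\Sigma,\mathcal F)$-erasable $X$, if (1.1.2) splits then so does (1.1.1);*

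*(iv) some solvable member of $\mathcal F$ is normal in $G$ and has prime power index (possibly $1$).*

For $\mathcal F=\{1\}$, condition (iv) says that $|G|$ is a prime power. For the family of all subgroups it says that $G$ is solvable. The positive direction holds under a weaker hypothesis, which involves one subnormal series and one prime at each step (Theorem 3.1). Most of the work goes into the following strong form of the converse. Goodness is recalled in Definition 2.1.

**Theorem 1.4.** *If (iv) fails, there is a connected finite $G$-CW complex $X$, independent of $\Sigma$, such that:*

*(a) the sequence (1.1.2) splits, but (1.1.1) does not;*

*(b) for every $H\in\mathcal F$, every component $C$ of $X^H$ is aspherical, $\pi_1(C)$ is $\Sigma$-good and residually a $\Sigma$-group, and $\pi_1^\Sigma(C)\to\pi_1^\Sigma(X)$ is injective.*

*One may take for $X$ a reducible complex projective variety with an algebraic action or, if $2\in\Sigma$, a closed manifold.*

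The closest earlier work is that of Boggi and Zalesskii [3]. They consider a residually finite good group $\Gamma$ of finite virtual cohomological dimension whose cohomology with finite coefficients is finite in each degree. They show that $\Gamma$ and its profinite completion $\widehat\Gamma$ have the same conjugacy classes of finite $p$-subgroups [3, Theorem A]. They obtain the same for finite solvable subgroups, provided that the normalisers of these satisfy the same hypotheses and that their completions embed in $\widehat\Gamma$ [3, Corollary D]. The positive direction of Theorem 1.3 is the counterpart of these results for spaces which need not be aspherical. Theorem 1.4 shows that neither result extends to any further finite group. Recall that a group is of type VF if a subgroup of finite index has a finite classifying space.

**Corollary 1.5.** *If $|G|$ is not a prime power, there is a residually finite good group $\Gamma$ of type VF such that $G$ embeds in $\widehat\Gamma$ but not in $\Gamma$. If $G$ is not solvable, one can also arrange that for every finite solvable $S\le\Gamma$ the normaliser $N_\Gamma(S)$ is good and of type VF, and $\widehat{N_\Gamma(S)}\to\widehat\Gamma$ is injective.*

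The conjecture is known for all finite groups acting faithfully on complex curves of positive genus [18, Theorem 5.11], and for graphs by Harpaz [11]. For real varieties, Wickelgren [19] replaced the fundamental group of a curve by a nilpotent quotient, and Holzschuh [12] replaced the fundamental group by the étale homotopy type. On the negative side, Conner and Floyd [6] and Oliver [16] constructed fixed-point-free actions on contractible spaces. In such examples the discrete sequence (1.1.1) already splits, so they say nothing about (iii).

Our tool is a version of the Bestvina–Brady construction [2] in which the circle is replaced by an arbitrary aspherical $G$-space. Leary and Nucinkis [14] and Leary [13] combined the original construction with fixed-point-free actions to produce infinitely many conjugacy classes of finite subgroups, and we start from their idea. The advantage of the non-abelian version is that it can be iterated. A first application turns a non-separable subgroup into two sections which become conjugate after completion. A second turns these into a section which exists only after completion.

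**Contents 1.6.** Section 2 collects what we need about good groups. Section 3 proves the positive direction. Section 4 constructs a fixed-point-free action on a homotopy circle. Section 5 develops the main construction, and Section 6 applies it twice to prove Theorem 1.3. Section 7 produces the varieties and manifolds of Theorem 1.4 and proves Corollary 1.5.

## 2. Basic setup

A $G$-map between connected $G$-CW complexes induces maps on $\operatorname{Sec}$ and $\operatorname{Sec}^\Sigma$. These are independent of base points and depend only on the $G$-homotopy class. Both functors commute with finite products.

An action on a simplicial complex is *admissible* if an element preserving a simplex fixes it pointwise. Every finite $G$-CW complex is $G$-homotopy equivalent to a finite simplicial complex with an admissible action [17, Appendix A].

**Definition 2.1.** A subgroup of $\Gamma$ is *open* if it contains the kernel of a homomorphism to a $\Sigma$-group. A homomorphism $\Gamma'\to\Gamma$ is a *$\Sigma$-embedding* if $\Gamma'^\Sigma\to\Gamma^\Sigma$ is injective. Equivalently, every open subgroup of $\Gamma'$ contains the preimage of an open subgroup of $\Gamma$. A map of connected spaces is a $\Sigma$-embedding if it induces one on fundamental groups.

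The group $\Gamma$ is *$\Sigma$-good* if $H^*(\Gamma^\Sigma,V)\to H^*(\Gamma,V)$ is bijective for every $p\in\Sigma$ and every finite $\Gamma^\Sigma$-module $V$ killed by $p$. When $\Sigma$ contains all primes this is goodness in the sense of Serre. By [18, Lemma 5.2], it means that $\varinjlim_UH^k(U,\mathbb F_p)=0$ for $k>0$ and $p\in\Sigma$, where $U$ runs through the open subgroups.

We use the following elementary facts freely. The inclusion of an open subgroup $U\le\Gamma$ is a $\Sigma$-embedding. Hence $U$ is $\Sigma$-good, or residually a $\Sigma$-group, if and only if $\Gamma$ is. Split injections are $\Sigma$-embeddings, and retracts of $\Sigma$-good groups are $\Sigma$-good. Completion is right exact and commutes with finite products.

**Definition 2.2.** A CW complex is *$\Sigma$-aspherical* if it is connected and aspherical, has finitely many cells in each dimension, and its fundamental group is $\Sigma$-good and residually a $\Sigma$-group. Examples are finite connected graphs, tori and nerves of $\Sigma$-groups. The class is closed under finite products by the Künneth formula.

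A connected finite $G$-CW complex is *$(\Sigma,\mathcal F)$-aspherical* if it has property (b) of Theorem 1.4.

**Lemma 2.3.** *A $(\Sigma,\mathcal F)$-aspherical complex $X$ is $(\Sigma,\mathcal F)$-erasable.*

*Proof.* Let $C$ be a component of $X^H$, where $H\in\mathcal F$. The preimage of $C$ in a $\Sigma$-cover of $X$ is a finite disjoint union of deck translates of one $\Sigma$-cover $C'$ of $C$. Since $C\to X$ is a $\Sigma$-embedding, these $C'$ are cofinal among the $\Sigma$-covers of $C$. By goodness, for $k>0$ the finite group $H^k(C',\mathbb F_p)$ maps to zero in some further such cover. The same then holds for all translates. $\square$

Part (a) of the next lemma is a variant of results in [4] and [10].

**Lemma 2.4.** *Let $A_i=K_i\rtimes C$ for $i=1,2$, and let $\Gamma=A_1*_CA_2$.*

*(a) If $A_1,A_2$ are $\Sigma$-good and residually $\Sigma$-groups, then so is $\Gamma$.*

*(b) Let $\Gamma'=A_1'*_{C'}A_2'$ be another such amalgam, and let $j:\Gamma'\to\Gamma$ be a homomorphism with $j(K_i')\subseteq K_i$ and $j(C')\subseteq C$. If both maps $A_i'\to A_i$ are $\Sigma$-embeddings, then so is $j$.*

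*Proof.* We have $\Gamma=(K_1*K_2)\rtimes C$, and $A_1,A_2,C$ are retracts of $\Gamma$. A homomorphism $\rho$ from $\Gamma$ to a $\Sigma$-group factors through the quotient
$$\Gamma_\rho=(\rho K_1*\rho K_2)\rtimes\rho C=(\rho K_1\rtimes\rho C)*_{\rho C}(\rho K_2\rtimes\rho C).$$
So $\Gamma^\Sigma=\varprojlim\Gamma_\rho^\Sigma$. The kernel $\Phi_\rho$ of $\Gamma_\rho\to(\rho K_1\times\rho K_2)\rtimes\rho C$ is open. It is free on the commutators $[k_1,k_2]$ with $1\ne k_i\in\rho K_i$. Thus $\Gamma_\rho$ is $\Sigma$-good and residually a $\Sigma$-group.

(a) Write a non-trivial element of $\Gamma$ as a reduced word in $K_1*K_2$ times an element of $C$. Choose $\rho$ which kills none of the non-trivial letters. Then the element survives in $\Gamma_\rho$, hence in a $\Sigma$-group.

The groups $\rho K_i\rtimes\rho C$ and $\rho C$ are cofinal among the $\Sigma$-quotients of the $\Sigma$-good groups $A_i$ and $C$. For $V$ as in Definition 2.1, the Mayer–Vietoris sequences and the five lemma therefore give the first equality in
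$$H^*(\Gamma,V)=\varinjlim H^*(\Gamma_\rho,V)=\varinjlim H^*(\Gamma_\rho^\Sigma,V)=H^*(\Gamma^\Sigma,V).$$

(b) Let $\rho'$ map $\Gamma'$ to a $\Sigma$-group. Choose $\rho$ such that $A_i'\cap\ker(\rho j)\subseteq\ker\rho'$ for both $i$. Then $\rho'$ factors through $\Gamma'_{\rho j}$, which is a subgroup of $\Gamma_\rho$. Its intersection with $\Phi_\rho$ is $\Phi'_{\rho j}$. This is generated by part of the basis of $\Phi_\rho$, so it is a retract of $\Phi_\rho$. Hence $\Gamma'_{\rho j}\to\Gamma_\rho$ is a $\Sigma$-embedding, and $\ker\rho'$ contains the preimage of an open subgroup of $\Gamma$. $\square$

## 3. Smith theory along a subnormal series

Call a cofiltered system of spaces *$p$-acyclic* if the direct limit of its mod $p$ cohomology is that of a point. We use Pál's form of Smith's theorem [18, Theorem 4.5]: if a system of finite $\mathbb Z/p$-CW complexes of bounded dimension, with equivariant transition maps, is $p$-acyclic, then so is the system of fixed loci.

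**Theorem 3.1.** *Let $X$ be a connected finite $G$-CW complex. Let $1=H_0\triangleleft H_1\triangleleft\dots\triangleleft H_n=G$, where $H_{i+1}/H_i$ is a $p_i$-group and $p_i\in\Sigma$. If $X^{H_i}$ is $(\Sigma,p_i)$-erasable in $X$ for every $i<n$, then $\iota_X^\Sigma$ is bijective.*

*Proof.* Fix a section $s$ of (1.1.2). Let $K$ run through the open subgroups of $\pi_1^\Sigma(X)$ which are normal in $\pi_1^\Sigma(X,G)$. The corresponding covers $X_K$ are cofinal among the $\Sigma$-covers. The group $\pi_1^\Sigma(X,G)/K$ acts on $X_K$, so $s$ makes $X_K$ a finite $G$-CW complex of the same dimension as $X$. For $H\le G$ put
$$\Pi_H=\varprojlim_K\pi_0(X_K^H).$$
Then $\varinjlim H^0(X_K^H,\mathbb F_p)$ is the ring of continuous functions $\Pi_H\to\mathbb F_p$, for every $p$.

We claim that each $\Pi_{H_i}$ is a point. This is clear for $i=0$. Assume it for some $i<n$. The space $X_K^{H_i}$ is a union of components of $X^{H_i}\times_XX_K$, so its cohomology is a quotient of the cohomology of the latter. By hypothesis the system $\{X_K^{H_i}\}$ is therefore $p_i$-acyclic. Applying Smith's theorem along a composition series of $H_{i+1}/H_i$, we find that $\{X_K^{H_{i+1}}\}$ is $p_i$-acyclic. So $\Pi_{H_{i+1}}$ is a point.

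Now let $C$ be a component of $X^G$ and let $y\in C$. The group $\pi_1^\Sigma(X,G)$ acts on the inverse limit of the fibres of the $X_K$ over $y$. The subgroup $\pi_1^\Sigma(X)$ acts simply transitively, and the stabilisers are the images of the sections in the class $\iota_X^\Sigma(C)$. Thus $s$ belongs to this class if and only if $s(G)$ has a fixed point in this limit.

Cofiltered limits of non-empty finite sets are non-empty, and every component of $X_K^G$ maps onto a component of $X^G$. So the last condition says that $C$ lies in the image of $\Pi_G\to\pi_0(X^G)$. Exactly one $C$ does. $\square$

## 4. A homotopy circle without fixed points

**Notation 4.1.** In this section assume that condition (iv) fails. Let $N=G$ if $G$ is solvable, and let $N$ be the last term of the derived series of $G$ otherwise. Then $N\ne1$ is normal. Put $\mathcal F'=\{H\in\mathcal F:H\not\supseteq N\}$, and note that $1\in\mathcal F'$.

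The next lemma follows Dress's analysis of the Burnside ring [9].

**Lemma 4.2.** *There are finitely many subgroups $S_j\not\supseteq N$, not necessarily distinct, and signs $\varepsilon_j$ such that*
$$1+\sum_j\varepsilon_j\,|(G/S_j)^H|=0\qquad\text{for all }H\in\mathcal F'.$$

*Proof.* Let $\chi_H$ be the homomorphism from the Burnside ring of $G$ to $\mathbb Z$ which counts $H$-fixed points. Let $\mathfrak a=\bigcap_{H\in\mathcal F'}\ker\chi_H$. Let $\mathfrak b$ be the additive span of the $G/S$ with $S\not\supseteq N$, which is an ideal. We must show that $1\in\mathfrak a+\mathfrak b$.

Otherwise some maximal ideal contains both. It contains $\ker\chi_H$ for some $H\in\mathcal F'$, so it equals $\chi_H^{-1}(p\mathbb Z)$ for a prime $p$. Let $H_0$ be the smallest normal subgroup of $H$ of $p$-power index, and let $S/H_0$ be a Sylow $p$-subgroup of $N_G(H_0)/H_0$. Since $H_0$ has no non-trivial $p$-group as a quotient, its only conjugate inside $S$ is $H_0$ itself. Hence
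$$|(G/S)^H|\equiv|(G/S)^{H_0}|=[N_G(H_0):S]\not\equiv0\pmod p.$$
So $G/S\notin\mathfrak b$, that is, $S\supseteq N$. If $G$ is solvable, then $S=G$ and $H_0$ satisfies (iv). Otherwise $N$ is perfect, so $N\subseteq H_0\subseteq H$. Both are contradictions. $\square$

We now use the method of Conner and Floyd [6].

**Proposition 4.3.** *There are a finite simplicial complex $W$ with an admissible $G$-action and a $G$-invariant map $W\to S^1$ such that $W^H=\emptyset$ for $H\supseteq N$, and $W^H\to S^1$ is a homotopy equivalence for $H\in\mathcal F'$.*

*Proof.* Let $V$ be the orthogonal complement of $\mathbb C[G]^N$ in $\mathbb C[G]$, and let $\mathbb S$ be its unit sphere. For $S\le G$ we have $\dim_{\mathbb C}V^S=[G:S]-[G:SN]$. So $\mathbb S^S$ is empty if $S\supseteq N$, and is a sphere of odd dimension otherwise. In the second case
$$\dim V^S\ge\tfrac12[G:S]>\dim V^{S'}\qquad\text{for all }S'\supsetneq S,$$
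so infinitely many points have stabiliser exactly $S$. Choose points $x_j\in\mathbb S$ in distinct orbits with stabilisers $S_j$. Choose $\delta>0$ so small that the closed balls of radius $2\delta$ around the points of these orbits are disjoint.

Define a $G$-map $f:\mathbb S\to\mathbb S$ as follows. Outside these balls it is the identity. Around $x=x_j$, stretch the annulus between radii $\delta$ and $2\delta$ radially over the whole ball. On the inner ball use
$$\exp_x(\xi)\longmapsto-\exp_x(\pi\xi/\delta),$$
which sends the boundary to $x$. If $\varepsilon_j=-1$, follow this last map by the real reflection along a non-zero vector of $V^{S_j}$ perpendicular to $x$. Extend to the translated balls by equivariance.

A ball meets $\mathbb S^H$ exactly when its centre is fixed by $H$. The antipodal map of an odd-dimensional sphere has degree $1$, so each such ball adds $\varepsilon_j$ to the degree of $f^H$. By Lemma 4.2, for $H\in\mathcal F'$ the map $f^H$ has degree zero and is therefore null-homotopic. The infinite cyclic cover of its mapping torus is then contractible. Take for $W$ a finite simplicial model of the mapping torus of $f$. $\square$

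In particular $W$ is $(\Sigma,\mathcal F)$-aspherical, and $\pi_1(W,G)=\mathbb Z\times G$ has exactly one section.

## 5. A non-abelian Bestvina–Brady construction

From now on the letters $B$ and $Z$ denote simplicial sets, which we do not distinguish from their realisations. Homotopy colimits are given by the explicit construction of [5, Chapter XII].

**Definition 5.1.** Let $T$ be a finite simplicial complex. A *chain* is a non-empty set $\sigma=\{v_1\subsetneq\dots\subsetneq v_k\}$ of non-empty simplices of $T$. The nerve of the poset of chains is the second barycentric subdivision of $T$, and we identify it with $T$.

Let $B(\sigma)\cong B^{k+1}$ be the space of $B$-valued functions on the set of initial segments of $\sigma$, including $\emptyset$ and $\sigma$. For $\tau\subseteq\sigma$ define $B(\tau)\to B(\sigma)$ by sending $x$ to the function $I\mapsto x(I\cap\tau)$. Put
$$E(T,B)=\operatorname*{hocolim}_\sigma B(\sigma).$$
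It projects to $T$. Evaluation at $\emptyset$ and at $\sigma$ defines a map
$$e=(e_-,e_+):E(T,B)\to B\times B.$$
The constant functions form a subspace $T\times B$, on which $e_-=e_+$. For a subcomplex $U\subseteq T$ put
$$E_T(U,B)=E(U,B)\cup(T\times B)\subseteq E(T,B).$$
This space is connected when $T$ and $B$ are.

For orientation, if $T$ is contractible and $B$ is a circle, the fibre of $e$ is a classifying space for the Bestvina–Brady group of the barycentric subdivision of $T$. We will not use this fact.

**Lemma 5.2.** *Let $T$ and $B$ be connected. Let $v$ be a maximal simplex of $U$, with closure $\bar v$ and boundary $\partial v$. Put $U_0=U-\{v\}$ and $L=E_{\bar v}(\partial v,B)$. Then*
$$E_T(U,B)=E_T(U_0,B)\cup_LE(\bar v,B).$$
*Moreover $E(\bar v,B)\simeq L\times B$, and $\pi_1(L)$ is a retract of the fundamental groups of both pieces. The equivalence and the retractions are natural in $T$ and $B$.*

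*Proof.* The decomposition is immediate from the definition.

Let $E^c(U,B)$ be the homotopy colimit obtained by allowing the empty chain too, with $B(\emptyset)=B$. It is the union of $E(U,B)$ and $\operatorname{Cone}(U)\times B$. Both $E_T(U,B)$ and $E^c(U,B)$ lie in $E(U,B)\cup(\operatorname{Cone}(T)\times B)$, the second as a deformation retract. This gives a natural homotopy class of maps $E_T(U,B)\to E^c(U,B)$, which is an equivalence when $T$ is contractible. In particular
$$L\simeq E^c(\partial v,B),\qquad E(\bar v,B)\simeq E^c(\bar v,B).$$

The possibly empty chains of $\bar v$ are the $\tau$ and the $\tau\cup\{v\}$, where $\tau$ is a possibly empty chain of $\partial v$. Also $B(\tau\cup\{v\})=B(\tau)\times B$. Hence $E^c(\bar v,B)$ is the mapping cylinder of
$$(\mathrm{id},e_+):E^c(\partial v,B)\to E^c(\partial v,B)\times B.$$
This gives the equivalence and one of the retractions.

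The members of a chain $\sigma$ of $U_0$ which lie in $\partial v$ form an initial segment $\sigma\cap\partial v$. Restriction of functions gives maps $B(\sigma)\to B(\sigma\cap\partial v)$, natural in $\sigma$. They define a retraction $E^c(U_0,B)\to E^c(\partial v,B)$, which gives the other one. $\square$

**Proposition 5.3.** *(a) If $T$ and $B$ are $\Sigma$-aspherical, then so is $E_T(U,B)$.*

*(b) Let $T'\subseteq T$ and $B'\to B$ be $\Sigma$-embeddings of connected spaces, and let $U'\subseteq U\cap T'$. Then $E_{T'}(U',B')\to E_T(U,B)$ is a $\Sigma$-embedding.*

*Proof.* (a) We use induction on the number of simplices of $U$, for all $T$ at once. For $U=\emptyset$ the space is $T\times B$. In Lemma 5.2 the spaces $L$, $L\times B$ and $E_T(U_0,B)$ are $\Sigma$-aspherical by induction, and both inclusions of $L$ are injective on $\pi_1$. So the union is aspherical, by Whitehead's theorem on amalgams, and Lemma 2.4(a) applies to its fundamental group.

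(b) The same induction on $U'$, now with Lemma 2.4(b), shows that $E_{T'}(U',B')\to E_T(U',B)$ is a $\Sigma$-embedding. By Lemma 5.2, adding a simplex to $U'$ induces a split injection on $\pi_1$. So $E_T(U',B)\to E_T(U,B)$ is a $\Sigma$-embedding too. $\square$

**Definition 5.4.** For a map $Z\to B\times B$ put
$$E(T,B;Z)=Z\times_{B\times B}E(T,B)=\operatorname*{hocolim}_\sigma\big(Z\times_{B\times B}B(\sigma)\big).$$
Since chains are non-empty, $B(\sigma)\to B\times B$ is the projection onto two distinct factors. So the term indexed by $\sigma$ is $Z\times B^{|\sigma|-1}$. In particular the construction preserves weak equivalences in $B$ and $Z$, and the result is finite if $B$ and $Z$ are.

**Proposition 5.5.** *Let $T,B,Z$ be $\Sigma$-aspherical. Write $E=E(T,B)$, $X=E(T,B;Z)$, $Q=\pi_1(B)$ and $A=\pi_1(Z)$. Then $X$ is $\Sigma$-aspherical, $\pi_1(E)\to Q\times Q$ is onto, and*
$$\pi_1(X)=A\times_{Q\times Q}\pi_1(E),\qquad\pi_1^\Sigma(X)=A^\Sigma\times_{Q^\Sigma\times Q^\Sigma}\pi_1^\Sigma(E).$$

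*Proof.* Replacing $Z\to B\times B$ by a fibration does not change the homotopy type of $X$. So $X$ is the homotopy fibre product of $Z$ and $E$. The map $e$ has a section, because $B(\sigma)=B\times B$ when $|\sigma|=1$. By Proposition 5.3 and the long exact homotopy sequence, $X$ is connected and aspherical and the first formula holds. In particular $\pi_1(X)$ is residually a $\Sigma$-group.

We may now replace $B$ and $Z$ by the nerves of $Q$ and $A$. Then $X$ is the homotopy colimit of the nerves of the $\Sigma$-good groups $\Gamma_\sigma=A\times Q^{|\sigma|-1}$. Consider the pairs of $\Sigma$-quotients $\bar A,\bar Q$ for which $A\to\bar Q\times\bar Q$ factors through $\bar A$. Let $\bar\Gamma_\sigma$, $\bar E$ and $\bar X$ be the objects built from them. For each $\sigma$, the $\bar\Gamma_\sigma$ are cofinal among the $\Sigma$-quotients of $\Gamma_\sigma$. By the first paragraph $\bar X$ is aspherical and $\pi_1(\bar X)$ is an open subgroup of $\bar A\times\pi_1(\bar E)$. So $\pi_1(\bar X)$ is $\Sigma$-good by Proposition 5.3.

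A covering of a homotopy colimit is the same as a compatible system of coverings of its terms. Pull-back therefore identifies the coverings of $\bar X$ with those coverings of $X$ whose monodromy on each $\Gamma_\sigma$ factors through $\bar\Gamma_\sigma$. Thus $\pi_1(X)\to\pi_1(\bar X)$ is onto. As there are only finitely many $\sigma$, every $\Sigma$-cover of $X$ comes from some $\bar X$, so
$$\pi_1^\Sigma(X)=\varprojlim\pi_1^\Sigma(\bar X).\tag{5.5.1}$$

Let $V$ be a finite $\pi_1^\Sigma(X)$-module killed by some $p\in\Sigma$. Goodness of $\Gamma_\sigma$ gives $\varinjlim H^*(\bar\Gamma_\sigma,V)=H^*(\Gamma_\sigma,V)$. The spectral sequence of a homotopy colimit over a finite poset now gives the first equality in
$$H^*(X,V)=\varinjlim H^*(\bar X,V)=\varinjlim H^*(\pi_1^\Sigma(\bar X),V)=H^*(\pi_1^\Sigma(X),V).$$
So $\pi_1(X)$ is $\Sigma$-good.

Each $\pi_1^\Sigma(\bar X)$ injects into $\bar A\times\pi_1^\Sigma(\bar E)$. By (5.5.1), the group $\pi_1^\Sigma(X)$ injects into the fibre product in the second formula. Its image maps onto $A^\Sigma$ and contains the closure of the image of $\ker(\pi_1(E)\to Q\times Q)$. By right exactness this closure is the kernel of $\pi_1^\Sigma(E)\to Q^\Sigma\times Q^\Sigma$. So the image is the whole fibre product. $\square$

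Now let $G$ act admissibly on $T$ and simplicially on $B$ and $Z$, and let $Z\to B\times B$ be equivariant. Then $G$ acts diagonally on $E=E(T,B)$ and on $X=E(T,B;Z)$.

**Corollary 5.6.** *Suppose that $T,B,Z$ are $(\Sigma,\mathcal F)$-aspherical and that their $H$-fixed loci are connected or empty for all $H\in\mathcal F$. Then the same holds for $X$. Moreover*
$$\pi_1(X,G)=\pi_1(Z,G)\times_{\pi_1(B\times B,G)}\pi_1(E,G),$$
*and likewise for the completed groups.*

*Proof.* An element preserving a chain preserves each of its members, as these have different dimensions. Hence $X^H=E(T^H,B^H;Z^H)$. If $H\in\mathcal F$ and this space is non-empty, it is $\Sigma$-aspherical by Proposition 5.5. By Propositions 5.5 and 5.3(b), both maps
$$X^H\to Z^H\times E(T^H,B^H)\to Z\times E$$
are $\Sigma$-embeddings. Their composite factors through $X$, so $X^H\to X$ is a $\Sigma$-embedding. The formulas follow from Proposition 5.5, since their two sides are extensions of $G$ by the groups compared there. $\square$

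**Lemma 5.7.** *Let $T$ and $B$ be connected and let $T^G=\emptyset$. Then $\Lambda=\pi_1(T\times B,G)$ is a subgroup of $\pi_1(E,G)$, and the image of every section $G\to\pi_1(E,G)$ fixes exactly one point of $\pi_1(E,G)/\Lambda$. In particular:*

*(a) $e_-$ and $e_+$ induce the same map $\operatorname{Sec}(E,G)\to\operatorname{Sec}(B,G)$;*

*(b) an element of $\pi_1(E)$ centralising a section with values in $\Lambda$ lies in $\pi_1(T\times B)$.*

*Proof.* Let $T^{(k)}$ be the $k$-skeleton. Put $E_k=E_T(T^{(k)},B)$ and $\Gamma_k=\pi_1(E_k,G)$, so that $\Gamma_{-1}=\Lambda$. By Lemma 5.2, the space $E_k$ is obtained from $E_{k-1}$ by attaching one space $E(\bar v,B)$ for each $k$-simplex $v$. Each is attached along a connected subspace which is $\pi_1$-injective on both sides. So $\pi_1(E_k)$ is the fundamental group of a star-shaped graph of groups, with centre $\pi_1(E_{k-1})$, and $\Gamma_{k-1}\le\Gamma_k$.

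The decomposition is $G$-invariant. Hence $\Gamma_k$ acts on the Bass–Serre tree, compatibly with the action of $G$ on the star. The vertices above the centre form the set $\Gamma_k/\Gamma_{k-1}$.

Let $s:G\to\Gamma_k$ be a section. The finite group $s(G)$ fixes a non-empty subtree. No simplex of $T$ is $G$-invariant, so $G$ fixes only the centre of the star. The subtree is therefore a single point of $\Gamma_k/\Gamma_{k-1}$. After conjugation by an element of $\pi_1(E_k)$, the section takes values in $\Gamma_{k-1}$, and its fixed points on $\Gamma_k/\Lambda$ all lie in $\Gamma_{k-1}/\Lambda$. The main claim follows by induction on $k$.

Existence of the fixed point shows that every section is conjugate under $\pi_1(E)$ into $\Lambda$. This gives (a), since $e_-=e_+$ on $T\times B$. Uniqueness gives (b). $\square$

## 6. Sections which exist only after completion

**Notation 6.1.** Assume that (iv) fails, and let $W$ be as in Proposition 4.3. Let $F$ be the free group on $a,b$, and let $R$ be the normal closure of $w=ba^2b^{-1}a^{-3}$. The group $F/R$ is not Hopfian [1], hence not residually finite. So there is an $r\in F-R$ which lies in the closure of $R$ in $\widehat F$, and therefore in every $F^\Sigma$.

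Let $A$ be free of rank three, and let $z:A\to F\times F$ send a basis to $(a,a),(b,b),(w,1)$. Its image is Mihailova's subgroup [15]:
$$z(A)=\{(f_1,f_2):f_1f_2^{-1}\in R\}.$$
Realise $z$ by a pointed simplicial map $Z_0\to B_0\times B_0$, where $Z_0$ and $B_0$ are finite connected graphs with trivial $G$-action. Put
$$E'=E(W,B_0),\qquad Y=E(W,B_0;Z_0).$$
Let $Y_0$ be the fibre of $Y\to Z_0$ over the base point. It is also the fibre of $E'\to B_0\times B_0$ over the base point $(*,*)$, and it is connected by Proposition 5.5.

Let $I$ be a subdivided interval with end points $0,1$, chosen so that $r$ is represented by a simplicial loop $\gamma_1:I\to B_0$. Let $\gamma_0$ be the constant loop. Put
$$Z=E(W,I;\{(0,1)\}).$$
Both $Z$ and $E(W,I)$ project to $W$ by $G$-homotopy equivalences, since on each fixed locus they are homotopy colimits of contractible spaces. In particular $\pi_1(Z,G)$ has a unique section $u$. The loop $\gamma_i$ induces a $G$-map $E(W,I)\to E'$, which restricts to a map
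$$\phi_i:Z\to Y_0\subseteq Y$$
over $W$. Finally, using $(\phi_0,\phi_1):Z\to Y\times Y$, put
$$E''=E(W,Y),\qquad X=E(W,Y;Z).$$
None of these spaces depends on $\Sigma$. Two applications of Corollary 5.6 show that $Y$ and $X$ are $(\Sigma,\mathcal F)$-aspherical, with connected or empty fixed loci for all $H\in\mathcal F$.

**Lemma 6.2.** *The classes of $\phi_{0*}u$ and $\phi_{1*}u$ are different in $\operatorname{Sec}(Y,G)$ and equal in $\operatorname{Sec}^\Sigma(Y,G)$.*

*Proof.* Take the base point in $W\times\{*\}\subseteq Y_0$, and let $t:G\to\pi_1(E',G)$ be the section given by this copy of $W$. As $G$ acts trivially on $B_0$, the map $e$ induces a homomorphism $e:\pi_1(E',G)\to F\times F$. By Corollary 5.6,
$$\pi_1(Y,G)=\{(\alpha,y)\in A\times\pi_1(E',G):z(\alpha)=e(y)\},$$
and similarly after completion.

We first identify the two sections. In $E(W,I)$ choose a path from the base point of $W\times\{1\}$ to a base point of $Z$. It carries the section of $W\times\{1\}$ to $u$, because $\pi_1(E(W,I),G)$ has only one section. Let $\ell_i$ be its image in $E'$ under the map induced by $\gamma_i$. Let $m_i$ be a path in $Y_0$ with the same end points, and put $x_i=m_i\ell_i^{-1}\in\pi_1(E')$. Transport along $m_i$ turns $\phi_{i*}u$ into the section $(1,x_itx_i^{-1})$.

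The chosen path projects to a path from $(1,1)$ to $(0,1)$ in $I\times I$. Hence $e(x_0)=(1,1)$ and $e(x_1)=(r,1)$. As $(1,x_0)\in\pi_1(Y)$, the two classes are those of $(1,t)$ and $(1,x_1tx_1^{-1})$.

Suppose that $(\alpha,y)\in\pi_1(Y)$ conjugates the first to the second. Then $y^{-1}x_1$ centralises $t$. By Lemma 5.7(b), the element $e(y^{-1}x_1)$ lies in the diagonal of $F\times F$, which is contained in $z(A)$. So $(r,1)\in z(A)$, contradicting $r\notin R$.

On the other hand, the image of $A^\Sigma$ in $F^\Sigma\times F^\Sigma$ is closed and contains $R\times1$. So some $\alpha\in A^\Sigma$ maps to $(r,1)$. Then $(\alpha,x_1)\in\pi_1^\Sigma(Y)$ conjugates the first section to the second. $\square$

**Proposition 6.3.** *The set $\operatorname{Sec}(X,G)$ is empty, and $\operatorname{Sec}^\Sigma(X,G)$ is not.*

*Proof.* By Corollary 5.6, a section for $X$ is a pair consisting of a section for $Z$ and a section for $E''$ which induce the same section for $Y\times Y$. This holds both before and after completion.

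Before completion, the section for $Z$ must be $u$. So the section for $E''$ is sent by $e_-$ and $e_+$ to the classes of $\phi_{0*}u$ and $\phi_{1*}u$. These are equal by Lemma 5.7(a) and different by Lemma 6.2. Hence there is no section.

For the second claim, map $Z$ to $W\times Y\subseteq E''$ by the projection and $\phi_0$. This gives a class in $\operatorname{Sec}^\Sigma(E'',G)$ whose image in $\operatorname{Sec}^\Sigma(Y\times Y,G)$ is
$$([\phi_{0*}u],[\phi_{0*}u])=([\phi_{0*}u],[\phi_{1*}u]),$$
by Lemma 6.2. The right side is the image of the class of $u$. Since $\pi_1^\Sigma(E'')\to\pi_1^\Sigma(Y\times Y)$ is onto, our class contains a section whose image is exactly that of $u$. Together they form a section for $X$. $\square$

This proves (a) and (b) of Theorem 1.4.

*Proof of Theorem 1.3.* Suppose that (iv) holds. Apply Theorem 3.1 to a composition series of the subgroup in (iv), followed by $G$. It shows that $\iota^\Sigma$ is bijective for every $(\Sigma,\mathcal F)$-erasable complex. This gives (i) and (ii). It also gives (iii), since a fixed point splits (1.1.1).

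Suppose that (iv) fails. By Lemma 2.3 and Proposition 6.3, the complex $X$ violates (iii). It has no fixed point, so it also violates (i).

For (ii), consider the invariant map $Z\to W\to S^1$, which we may take to be cellular. Let $Y'$ be obtained from $Y$ by attaching two copies of its mapping cylinder, along $\phi_0$ and $\phi_1$. For $H\in\mathcal F'$ the inclusion $Y^H\to Y'^H$ is a homotopy equivalence. For $H\supseteq N$ the locus $Y'^H$ consists of the two new circles. Each of these is a retract of $Y'$, because $Y\to W\to S^1$ extends over the cylinders. So $Y'$ is $(\Sigma,\mathcal F)$-aspherical. The two components of $Y'^G$ give the classes of $\phi_{0*}u$ and $\phi_{1*}u$, which agree after completion by Lemma 6.2. $\square$

## 7. Applications to geometry and group theory

Keep Notation 6.1. A connected $G$-CW complex which admits $G$-maps both to and from $X$ has property (a) of Theorem 1.4. The next two propositions complete the proof of that theorem.

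**Proposition 7.1.** *Properties (a) and (b) of Theorem 1.4 hold for a finite union of translates of abelian subvarieties in a power of an elliptic curve, where $G$ acts by permuting the coordinates.*

*Proof.* Let $T$ be an admissible finite simplicial model of $X$, and let $P$ be its set of simplices. Let $C$ be a complex elliptic curve and let $0\ne c\in C$. For a chain $\sigma$ put
$$V_\sigma=\Big\{x\in C^P:\ x_v=0\text{ for }v\notin\sigma,\ \sum_vx_v=c\Big\},\qquad V=\bigcup_\sigma V_\sigma.$$
Triangulate $C$ with $0$ and $c$ as vertices. Summing the coordinates over the initial segments of $\sigma$ identifies $V_\sigma$ with the fibre of $C(\sigma)\to C\times C$ over $(0,c)$, naturally in $\sigma$. This makes $V$ a finite $G$-CW complex with the $V_\sigma$ as subcomplexes.

We have $V_\sigma\cap V_\tau=V_{\sigma\cap\tau}$, which is empty when $\sigma\cap\tau=\emptyset$. So the projection from the homotopy colimit to the union,
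$$E(T,C;\{(0,c)\})\to V,$$
is a homotopy equivalence. On $H$-fixed loci it is the same map for $T^H$, so it is a $G$-homotopy equivalence. Property (b) follows from Corollary 5.6.

The left side maps equivariantly to $T$. A path in $C$ from $0$ to $c$ gives a $G$-map to it from $E(T,I;\{(0,1)\})\simeq T$, for a suitably subdivided interval $I$. This gives (a). $\square$

For manifolds we use Davis's reflection trick [7, §11.1], equivariantly as in [8].

**Proposition 7.2.** *There is a closed $G$-manifold with properties (a) and (b) of Theorem 1.4 whenever $2\in\Sigma$.*

*Proof.* Embed a simplicial model of $X$ in the boundary of the simplex spanned by its vertices and one extra fixed vertex. Let $T$ be its second derived neighbourhood. This is a compact connected triangulated manifold, of dimension $n$ say, with non-empty boundary. The action on it is admissible, and it is $G$-homotopy equivalent to $X$.

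Let $J=(\mathbb Z/2)^n$, with basis $j_0,\dots,j_{n-1}$. For a chain $\sigma$ of $\partial T$, let $J_\sigma$ be generated by the $j_{\dim v}$ with $v\in\sigma$. Let $M$ be the pushout of
$$J\times T\longleftarrow J\times\partial T\longrightarrow\operatorname*{hocolim}_\sigma J/J_\sigma.$$
This is the connected closed manifold obtained by reflecting $T$ in the cells dual to the vertices of the barycentric subdivision of $\partial T$. The group $G$ acts on $M$ through $T$, commuting with $J$. There are $G$-maps $T\to M\to T$, which gives (a).

Let $B$ be the nerve of $\mathbb Z/2$. Taking the first coordinate and the differences of consecutive coordinates identifies $B(\sigma)$ with the product of $B$ and the nerve of $J_\sigma$, naturally in $\sigma$. Passing to homotopy orbits of $J$ in the pushout, we get compatible equivalences
$$B\times(M^H)_{hJ}\simeq E_{T^H}((\partial T)^H,B)\qquad(H\le G).$$
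For $H\in\mathcal F$ the right side is empty or $\Sigma$-aspherical, by Proposition 5.3(a). Every component of $M^H$ is therefore aspherical, and its fundamental group is an open subgroup of that of the right side. Together with Proposition 5.3(b), this gives (b). $\square$

*Proof of Corollary 1.5.* Let $\Sigma$ be the set of all primes. Take $\mathcal F=\{1\}$ if $G$ is solvable, and the family of all subgroups otherwise. Put $\Gamma=\pi_1(X,G)$ and $\pi=\pi_1(X)$. Then $\Gamma$ is residually finite, good and of type VF, and $G$ embeds in $\widehat\Gamma$. As $\pi$ is torsion-free, a subgroup of $\Gamma$ of order $|G|$ would split (1.1.1). So $G$ does not embed in $\Gamma$.

Now let $G$ be non-solvable. Let $S\le\Gamma$ be finite and solvable, with image $H\le G$. In the universal cover $\widetilde X$, the locus $\widetilde X^S$ is a union of components of the preimage of $X^H$. These components are contractible, since $X^H$ is aspherical and $\pi_1$-injective by (b).

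We claim that there is exactly one of them. This is clear for $S=1$. Otherwise choose $S'\triangleleft S$ of prime index $p$. By induction $\widetilde X^{S'}$ is contractible. It is finite-dimensional, so the classical Smith theorem shows that $\widetilde X^S$ is $\mathbb F_p$-acyclic, which proves the claim.

Point stabilisers in $\Gamma$ inject into $G$. So an element of $\pi$ normalises $S$ if and only if it preserves $\widetilde X^S$. Thus the finite index subgroup $N_\Gamma(S)\cap\pi$ of $N_\Gamma(S)$ is conjugate to $\pi_1(X^H)$. The remaining assertions follow from (b). $\square$

**Remark 7.3.** The varieties of Proposition 7.1 are singular. For smooth projective varieties which are erasable at every prime, Theorem 3.1 proves the section conjecture for all groups of prime power order. We do not know whether smoothness makes it true for all finite groups, as it does for curves.
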